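# Steady Euler flows with contact discontinuities in planar nozzles of arbitrary topology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct two-dimensional steady Euler flows in nozzles that may wind, branch and contain obstacles, with any finite number of infinitely long inlets and outlets. The upstream speed and density are measurable functions bounded between positive constants. The inlet pressures are equal or, more generally, lie below all incoming stagnation pressures. We prove that every routing of the incoming fluid along finitely many disjoint paths to the outlets is realized by a steady flow. For an incompressible fluid no smallness is needed. For a polytropic gas it suffices that the upstream Mach number lie below a threshold independent of the upstream profiles. The flow consists of streams without stagnation points or closed streamlines, and of fluid at rest at a prescribed pressure. Away from the walls, the pressure is Hölder continuous, the streamlines are smooth, and the streams are bounded by $C^{1,\alpha_0}$ arcs.

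## 1. Introduction

This paper concerns the existence and regularity of steady inviscid flows through a planar system of ducts. Parallel shear flows enter through the inlets, and one asks for a steady flow that carries them to the outlets. Contact discontinuities are part of this problem even for smooth data, since streams with different stagnation pressures slide along each other after they meet.

Most known results treat a single duct bounded by two graphs. The subsonic problem goes back to Bers [5]. Xie and Xin [24] and Chen, Deng and Xiang [6] solved it for small vorticity, and Du, Xie and Xin [11] for convex upstream velocity profiles. Contact discontinuities were constructed by perturbation in [2, 3] and, behind an airfoil, in [9]. Chen, Huang, Wang and Xiang [7] obtained flows with large vorticity and strong contact discontinuities for mass fluxes above a critical value. They assume piecewise $C^{1,1}$ data with sign conditions at the walls and at the jump.

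Chen, Deng and You [8] recently dropped these sign conditions. They continue the solution in the wall amplitude, starting from the straight duct. Their branch may end because the horizontal mass flux degenerates, so it need not reach a given nozzle, even at low Mach number. Stagnation regions are known to occur for incompressible flows with a Poiseuille profile upstream [18].

In other geometries, two irrotational streams with a common interface have been constructed in special configurations; see [1, 10]. Solvability of flow-through boundary value problems for rotational flows is proved in [12, 15]. We know of no result for a general arrangement of inlets, outlets and obstacles that controls the course of the streamlines. In such a nozzle no velocity component has a sign, and the Lagrangian coordinates of [7, 8] are not available. Moreover, different inlets can share values of the stream function, so the Bernoulli function need not be a function of it.

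Here we solve the existence problem in this generality, with no regularity or sign conditions on the upstream profiles. The equations are

$$
\operatorname{div}(\rho\mathbf u)=0,\qquad \operatorname{div}(\rho\mathbf u\otimes\mathbf u)+\nabla p=0,\qquad \operatorname{div}(\rho\mathbf uB)=0,\tag{1.1}
$$

where $B=\frac12|\mathbf u|^2+\frac{\gamma p}{(\gamma-1)\rho}$ and $\gamma>1$. The Mach number, stagnation pressure and stagnation density are

$$
M=|\mathbf u|\sqrt{\frac{\rho}{\gamma p}},\qquad P=p\Big(1+\frac{\gamma-1}2M^2\Big)^{\frac\gamma{\gamma-1}},\qquad \rho_0=\rho\Big(\frac Pp\Big)^{1/\gamma}.
$$

The pair $(P,\rho_0)$ carries the same information as $B$ and the entropy. In the *incompressible case*, the last equation in (1.1) is replaced by $\operatorname{div}\mathbf u=0$, and $P=p+\frac12\rho|\mathbf u|^2$, $\rho_0=\rho$.

A *nozzle* is a connected open set $\mathcal N\subset\mathbb R^2$ with $C^{2,\alpha}$ boundary that is the union of a bounded set and finitely many ends $E_j$, contained in disjoint half-strips. In suitable Cartesian coordinates,

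$$
E_j=\{y_1>0,\ h_j^-(y_1)<y_2<h_j^+(y_1)\},\qquad \|h_j^\pm\|_{2,\alpha}<\infty,\qquad \inf(h_j^+-h_j^-)>0,
$$

and the two graphs are walls. Each end is declared an inlet or an outlet, and there is at least one of each. In an inlet we assume $h_j^-\to0$ and $h_j^+\to d_j$ as $y_1\to\infty$.

In each inlet we prescribe a parallel state $\mathbf U_j$ with velocity $(-u_j(y_2),0)$, density $\rho_j(y_2)$ and constant pressure $p_j>0$. Here $u_j,\rho_j$ are Borel functions on $(0,d_j)$ bounded between positive constants. Let $P_j$ be the stagnation pressure of $\mathbf U_j$, and let $\underline P$ and $\overline P$ be the infimum and supremum of all the $P_j$. We fix a number $p_c$ with

$$
\max_jp_j<p_c<\underline P.\tag{1.2}
$$

Such a number always exists if the inlets have a common pressure, in particular if there is only one inlet.

A *routing* consists of disjoint simple $C^2$ curves $\mathcal C_1,\dots,\mathcal C_K$ in $\mathcal N$, called routes, and of open intervals $I_1,\dots,I_K$. Each route comes from infinity in an inlet and goes to infinity in an outlet, and $(y_2-h_j^-)/(h_j^+-h_j^-)$ is eventually constant along both tails. The intervals of the routes starting in $E_j$ partition $(0,d_j)$, up to endpoints, in the order of these routes. The fluid entering through $I_k$ is to follow $\mathcal C_k$.

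**Problem 1.1.** Find a bounded state $\mathbf U=(\mathbf u,p,\rho)$ with $\inf\rho>0$, disjoint open sets $\mathcal S_k\subset\mathcal N$ (the streams), and locally Lipschitz functions $Y_k:\mathcal S_k\to I_k$ such that:

1. $\mathbf U$ is a weak solution of (1.1) with the slip condition. That is, the scalar equations hold against test functions in $C^1_c(\overline{\mathcal N})$, and the momentum equation holds against fields in $C_c^1(\overline{\mathcal N})$ tangent to the walls.
2. For every $y\in I_k$, the set $\{Y_k=y\}$ is a single embedded $C^1$ curve, properly homotopic to $\mathcal C_k$. Almost everywhere in $\mathcal S_k$, the velocity is positively tangent to these curves, and $(P,\rho_0)$ has its upstream value at height $Y_k$.
3. The speed has a positive lower bound in the streams. Almost everywhere else, $\mathbf u=0$ and $p=p_c$. Moreover, $p\in H^1_{\rm loc}(\overline{\mathcal N})$ and $p\le p_c$.
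4. In each inlet, $\mathbf U-\mathbf U_j\to0$ in $L^2(E_j\cap\{a<y_1<a+1,\ 0<y_2<d_j\})$ as $a\to\infty$.

**Theorem 1.2.** *There are constants $M_0,C>0$, depending only on $\mathcal N$, $\gamma$ and the curves $\mathcal C_k$, with the following property. If (1.2) holds and the supremum $M_{\rm in}$ of the upstream Mach number is at most $M_0$, then Problem 1.1 has a solution with $\inf p>0$ and $M\le CM_{\rm in}\le\frac12$.*

**Theorem 1.3.** *In the incompressible case, Problem 1.1 has a solution for every nozzle, every routing and all data satisfying (1.2).*

**Theorem 1.4.** *For some $\alpha_0\in(0,1)$, the solutions constructed in Theorems 1.2 and 1.3 have the following properties.*

1. *$p\in C^{0,\alpha_0}_{\rm loc}(\mathcal N)$, and $p<p_c$ in the streams.*
2. *Every curve $\{Y_k=y\}$ is of class $C^\infty$. Near each point of $\mathcal N$ where $p<p_c$, the complement of the streams is empty or a single $C^\infty$ arc.*
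3. *Each $\partial\mathcal S_k\cap\mathcal N$ is locally a finite union of $C^{1,\alpha_0}$ arcs.*

The next statement is an inviscid counterpart of Leray's flux problem for domains with several ends.

**Corollary 1.5.** *Assume (1.2). Prescribe nonnegative mass fluxes in the outlets whose sum is the total incoming mass flux. Then there is a steady flow with the given upstream states and outlet fluxes, provided that the fluid is incompressible or $M_{\rm in}\le M_0(\mathcal N,\gamma)$.*

**Remark 1.6.** One cannot expect the incoming fluid to fill every nozzle. Take an incompressible fluid with $\rho=1$ and upstream speed $1+y$ on $(0,1)$. A parallel flow made of the same streamlines has pressure at most $\underline P$. Its width is therefore at most $\int_0^1(1+y)(y^2+2y)^{-1/2}dy=\sqrt3$.

**Remark 1.7.** For fixed upstream velocity and entropy, $M_{\rm in}$ is small when the mass flux is large, which is the regime of [7]. We do not identify the largest admissible Mach number, and we do not prove uniqueness. Theorem 3.1 below applies to all uniformly subsonic data. It yields an Euler flow whenever the subsonic cutoff, which may be placed arbitrarily close to $M=1$, is inactive.

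The proof has two main ingredients. First, the stream function takes values in the tree dual to the routes. On this tree $P$ is single-valued and the routing is a boundary condition. This device comes from Wolf's harmonic map proof [23] of the Hubbard–Masur theorem [14]. We minimize a Bateman-type functional [4]; see [19] for its use with rotational jets. Regularity is drawn from inner variations, as in [16].

Second, we modify the gas law above $p_c$ so that all streamlines stagnate at the same pressure $p_c+2\varepsilon$. Minimizers then have no closed streamlines. As $\varepsilon\to0$ the integrand tends to a relaxed one of Kohn–Strang type [17], whose minimizers could be fine mixtures of moving and resting fluid. The central step, Proposition 3.8, excludes this. It uses the elliptic system for the pressure and flow angle, whose coefficients contain no derivative of the data; this system is also the basis of the estimates in [7, 8]. In our setting its ellipticity ratio blows up as $\varepsilon\to0$, but only along the streamlines. Moser's logarithmic estimate therefore survives for cutoffs that depend on the stream function alone.

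Section 2 gives the variational formulation. Section 3 solves the reduced problem, and Section 4 returns to the physical variables. Theorem 1.4 is proved in Section 5. Standard elliptic theory is used as in [13].

## 2. Stream function formulation and variational reduction

### 2.1. The reduced problem

Fix $M_*\in(0,1)$ with $M_{\rm in}\le M_*$, and put $s_*=(1+\frac{\gamma-1}2M_*^2)^{-\gamma/(\gamma-1)}$. For $P>0$ and $-\infty<p\le P$, define

$$
\varrho=\max\{p/P,s_*\}^{1/\gamma},\qquad \sigma=\Big(2\int_p^P\frac{dp'}{\varrho(P,p')}\Big)^{1/2},\qquad R=\varrho\sigma,\qquad W=R\sigma .
$$

In the incompressible case take $\varrho\equiv1$. A state with $p\ge s_*P$, or any incompressible state, satisfies

$$
\rho=\rho_0\,\varrho(P,p),\qquad |\mathbf u|=\rho_0^{-1/2}\sigma(P,p),\qquad \rho|\mathbf u|^2=W(P,p).\tag{2.1}
$$

Thus $\rho_0$ drops out of the momentum equation, as observed by Munk and Prim [21]. Differentiation gives

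$$
\sigma_p=-\frac1R=-\frac\sigma W,\qquad W_p=-(1+\beta),\qquad R_p=-\frac{\beta R}W.\tag{2.2}
$$

Here $\beta=1-M^2$ for a gas with $p>s_*P$, and $\beta=1$ otherwise. Hence $1-M_*^2\le\beta\le1$. With $\varrho_*=\inf\varrho>0$,

$$
P-p\le W\le2(P-p),\qquad \varrho_*W\le R^2\le W.\tag{2.3}
$$

Set $\mu=\max_j\sup(P_j-p_j)$, so that $\overline P-p_c\le\mu$. Let $\mathcal C_k$ start in $E_j$. On $I_k$ we introduce a coordinate $t$ by $|dt|=R(P_j(y),p_j)|dy|$, increasing towards the left of the flow. This is a bi-Lipschitz identification of $I_k$ with an interval $(0,m_k)$, where $m_k\le C\sqrt\mu$. Write $\mathsf P_k(t)$ for the upstream stagnation pressure in this coordinate. The symbol $\perp$ denotes counterclockwise rotation by $\pi/2$.

**Problem 2.1.** Find disjoint open sets $\mathcal S_k\subset\mathcal N$, locally Lipschitz functions $\psi_k:\mathcal S_k\to(0,m_k)$, a continuous unit field $\boldsymbol\tau$ on $\bigcup\mathcal S_k$, and a bounded function $p\le p_c$ in $H^1_{\rm loc}(\overline{\mathcal N})$ such that:

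- (a) $\nabla\psi_k=R(\mathsf P_k(\psi_k),p)\boldsymbol\tau^\perp$ a.e. in $\mathcal S_k$, and $p=p_c$ a.e. outside the streams.
- (b) Each set $\{\psi_k=t\}$, $0<t<m_k$, is one embedded $C^1$ curve with tangent $\boldsymbol\tau$, properly homotopic to $\mathcal C_k$.
- (c) With $W=W(\mathsf P_k(\psi_k),p)$ in $\mathcal S_k$ and $W=0$ elsewhere,
$$
\int \big(p\operatorname{div}X+W\,\boldsymbol\tau\cdot(DX)\boldsymbol\tau\big)=0\tag{2.4}
$$
for all compactly supported $C^1$ fields $X$ tangent to the boundary.
- (d) Define a flow in $\mathcal S_k$ by (2.1), with direction $\boldsymbol\tau$ and the upstream values of $(P,\rho_0)$ at $t=\psi_k$. Put $\mathbf u=0$ and $\rho=1$ elsewhere. This flow satisfies condition 4 of Problem 1.1.

### 2.2. The pressure cap

Let $0<4\varepsilon\le\underline P-p_c$ and $P\in[\underline P,\overline P]$. We leave all functions unchanged for $p\le p_c$ and redefine them on $[p_c,p_c+2\varepsilon]$. There $W$ is piecewise linear in $p$, with values $W(P,p_c)$, $2\varepsilon$, $0$ at $p_c$, $p_c+\varepsilon$, $p_c+2\varepsilon$. We continue $\sigma$ by solving $\sigma_p=-\sigma/W$, and set $R=W/\sigma$, $\varrho=R/\sigma$ and $\beta=-1-W_p$.

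Then (2.2) still holds, $\beta\ge1$ for $p>p_c$, and $\beta=1$ for $p>p_c+\varepsilon$. Since $(\log\varrho)_p=(1-\beta)/W$, we have $\varrho\le1$, and $\varrho$ is independent of $p$ for $p\ge p_c+\varepsilon$. In particular,

$$
R^2\le W\quad\text{for all }p\le p_c+2\varepsilon.\tag{2.5}
$$

As $p$ increases to $p_c+2\varepsilon$, the function $R(P,p)$ decreases from $\infty$ to $0$. Let $p(P,r)$ be its inverse. For $r\ge0$ put

$$
F_\varepsilon(P,r)=\max_{p\le p_c+2\varepsilon}\{\sigma(P,p)r+p-p_c-2\varepsilon\},\qquad F_0(P,r)=\max_{p\le p_c}\{\sigma(P,p)r+p-p_c\}.
$$

The first maximum is attained at $p(P,r)$. Thus $F_\varepsilon$ is $C^1$, with

$$
F_\varepsilon(P,0)=0,\qquad \partial_rF_\varepsilon=\sigma=r/\varrho,\qquad \partial_r^2F_\varepsilon=1/(\beta\varrho).
$$

For fixed $\varepsilon$, the function $F_\varepsilon(P,|\xi|)$ is uniformly convex in $\xi\in\mathbb R^2$, and its $\xi$-gradient is locally Lipschitz in $(P,\xi)$. We also have

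$$
F_0-2\varepsilon\le F_\varepsilon\le F_0,\qquad \tfrac12r^2\le F_\varepsilon,\qquad F_0\le\frac{r^2}{2\varrho_*}+\mu.\tag{2.6}
$$

The first two inequalities follow from the definitions and the monotonicity of $\sigma$, and the third from $\varrho\le1$. The last follows from Young's inequality and $\varrho_*\sigma^2\le2(P-p)$ for $p\le p_c$.

### 2.3. Tree-valued stream functions

For large $n$, flatten the walls of each end on $n\le y_1\le n+1$ by interpolating $h_j^\pm$ to the constants $h_j^\pm(n)$. Cut the ends at $y_1=n+2$. This gives a bounded domain $\Omega=\Omega_n$, closed off by segments that we call *lids*. The domains $\Omega_n$ are uniformly Lipschitz, and their walls have uniformly bounded curvature. We continue the routes to the lids at constant relative height.

Let $\widetilde\Omega$ be the universal cover of $\overline\Omega$. Each lift of a route separates $\widetilde\Omega$. Take one vertex for each component of the complement of all these lifts, and one edge for each lift. The resulting graph is a tree $\mathcal T$.

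An edge $e$ over $\mathcal C_k$ is identified with $[0,m_k]$, with $m_k$ on the left of the route. The deck group acts on $\mathcal T$, freely on the edges, and preserves these identifications. For $b\in\mathcal T$, let $b^e\in[0,m_k]$ be its nearest point on $e$. Then $d(b_1,b_2)=\sum_e|b_1^e-b_2^e|$.

Thicken the routes to disjoint bands. Map each lifted band onto its edge by a transverse coordinate, and each remaining component to its vertex. This gives an equivariant map $U_0:\widetilde\Omega\to\mathcal T$ with Lipschitz constant at most $C\sqrt\mu$, where $C$ is independent of $n$.

An equivariant map $U:\widetilde\Omega\to\mathcal T$ is *admissible* if:

- $U^e\in H^1_{\rm loc}(\widetilde\Omega)$ and $\nabla U^e\in L^2(\widetilde\Omega)$ for every edge $e$;
- $U^e=U_0^e$ on $\partial\widetilde\Omega$, except on the two lifted lids joined by the lifted route $e$.

Since $\nabla U^e=0$ a.e. where $U$ is not in the open edge $e$, at almost every point at most one $\nabla U^e$ is nonzero. The sum $\nabla U:=\sum_e\nabla U^e$ descends to a field in $L^2(\Omega)$.

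**Lemma 2.2.** *Let $U,V_0$ be admissible, with $V_0$ Lipschitz of constant $\Lambda$. Then $\delta=d(U,V_0)$ belongs to $H^1(\Omega)$, vanishes on the walls, and satisfies $|\nabla\delta|\le|\nabla U|+\Lambda$. Given a Lipschitz function $\chi:\overline\Omega\to[0,1]$, let $V$ be the point of the segment from $V_0$ to $U$ at distance $\chi\delta$ from $V_0$. Then $V$ is admissible and*

$$
|\nabla V|\le|\nabla U|+3\Lambda+\delta|\nabla\chi|.
$$

*Proof.* The finite partial sums of $\sum_e|U^e-V_0^e|$ vanish on the walls and obey the gradient bound. Poincaré's inequality and monotone convergence give the claims on $\delta$. Next, $V^e$ is the median of $V_0^e-h_e$, $U^e$ and $V_0^e+h_e$, where $h_e=(\chi\delta-d(V_0,e))_+$. This gives the traces and the bound for each $\nabla V^e$. At almost every point at most one of these gradients is nonzero. ∎

The construction is pointwise, so we may also use it when $V_0$ is given only on a subdomain.

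Choose smooth functions $\mathsf P_k^n:[0,m_k]\to[\underline P,\overline P]$ that equal $\overline P$ within distance $1/n$ of the endpoints and converge a.e. to $\mathsf P_k$. Together they define an invariant Lipschitz function $\mathsf P^n$ on $\mathcal T$. We shall minimize

$$
\mathcal J(U)=\int_\Omega F_\varepsilon\big(\mathsf P^n(U),|\nabla U|\big)
$$

over admissible maps.

## 3. Solvability of the reduced problem

**Theorem 3.1.** *Assume (1.2) and, for a gas, $M_{\rm in}\le M_*<1$. Then Problem 2.1 has a solution with $p\ge p_c-C_0\mu$. The constant $C_0$ depends only on $\mathcal N$, the routes, $\gamma$ and $M_*$.*

Constants with this dependence are called *structural*. Other constants may depend on the data and on $p_c$. Except where stated, they do not depend on $n$ or $\varepsilon$. We write $D_L(\mathbf x)$ for a disc of radius $L$.

### 3.1. Minimizers on truncated domains

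**Lemma 3.2.** *The functional $\mathcal J$ has a minimizer $U$. For every $\mathbf x\in\Omega$ it satisfies $\int_{\Omega\cap D_1(\mathbf x)}|\nabla U|^2\le C\mu$, with $C$ structural.*

*Proof.* Along a subsequence of a minimizing sequence $U_i$, each coordinate converges weakly in $H^1_{\rm loc}$ and almost everywhere. By Lemma 2.2, $d(U_i,U_0)$ is bounded in $L^2$. By Fatou's lemma, $U_i(\mathbf x)$ therefore has a bounded subsequence for almost every $\mathbf x$.

The coordinatewise limit of a bounded sequence in $\mathcal T$ is a point of $\mathcal T$. Indeed, the segments from a fixed vertex to these points contain boundedly many edges. Along a subsequence they share an initial part, and no other edge is used infinitely often.

The limit map is thus admissible. Choose one edge $e_k$ over each route. Since $F_\varepsilon(P,0)=0$,

$$
\mathcal J(U)=\sum_k\int_{\widetilde\Omega}F_\varepsilon\big(\mathsf P_k^n(U^{e_k}),|\nabla U^{e_k}|\big).
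$$

Each term is weakly lower semicontinuous by convexity, so the limit is a minimizer.

Let $\mathcal E(L)=\int_{\Omega\cap D_L(\mathbf x)}|\nabla U|^2$. Apply Lemma 2.2 with $V_0=U_0$, with $\chi=0$ on $D_L$, and with $\chi=1$ outside $D_{L+1}$. We have $|\Omega\cap D_L|\le CL$ for $L\ge1$. Also, $\Omega$ is covered with bounded overlap by pieces of bounded diameter, each adjacent to a wall, on which Poincaré's inequality for $\delta$ holds uniformly. Minimality and (2.6) give a structural $L_0$ such that

$$
\mathcal E(L-L_0)\le C\big(\mathcal E(L+L_0)-\mathcal E(L-L_0)\big)+C\mu L,\qquad L\ge L_0+1.
$$

Hence $\mathcal E(L-L_0)\le\frac C{C+1}\mathcal E(L+L_0)+\mu L$. Since $\mathcal E$ is bounded, iteration yields $\mathcal E(1)\le C\mu$. ∎

Fix a minimizer $U$. Write $\nabla U=r\boldsymbol\nu$, where $r=|\nabla U|$ and $\boldsymbol\nu=\boldsymbol\tau^\perp$. Define functions on $\Omega$ by

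$$
P=\mathsf P^n(U),\qquad p=p(P,r),\qquad W=W(P,p),\qquad w=W(\tau_1-i\tau_2)^2,\qquad H=p+\tfrac12W .
$$

### 3.2. The equation for the pressure

**Lemma 3.3.** *For some $q>2$, depending on $n$ and $\varepsilon$, the functions $w,p,P$ belong to $W^{1,q}(\Omega)$, and $U$ is Lipschitz. The zero set $\mathcal Z$ of $w$ in $\overline\Omega$ is finite, and $w$ is holomorphic near its interior zeros. If $\mathbf t$ is the complex unit tangent of $\partial\Omega$, then $w\mathbf t^2$ is real on $\partial\Omega$.*

*Proof.* Constants in this proof may depend on $n$ and $\varepsilon$.

**Step 1. Inner variations.** The flow of a $C^1$ field $X$ tangent to $\partial\Omega$ lifts to $\widetilde\Omega$ and preserves admissibility. Differentiating $\mathcal J$ along it gives

$$
\int_\Omega\big(F_\varepsilon\operatorname{div}X-W\boldsymbol\nu\cdot(DX)\boldsymbol\nu\big)=0.
$$

Since $F_\varepsilon-W=p-p_c-2\varepsilon$ and $\int\operatorname{div}X=0$, this is (2.4) on $\Omega$. In complex notation it reads

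$$
\int_\Omega\big(\operatorname{Re}(wX_{\bar z})+H\operatorname{div}X\big)=0.\tag{3.1}
$$

Write $H=\mathcal H(P,W)$. By (2.2), $2\mathcal H_W=(\beta-1)/(\beta+1)$. Thus $|2\mathcal H_W|\le\vartheta<1$, and $\mathcal H_W=0$ for large $W$. The function $\mathcal H$ is bounded and Lipschitz, and it equals $p_c+2\varepsilon$ for $W\le2\varepsilon$.

**Step 2. Reflection.** Near a point of a wall or lid, parametrize $\Omega$ by a conformal map $f(\xi)$ of an upper half-disc. By the Kellogg–Warschawski theorem [22], $f$ is $C^2$ with $f'\ne0$ up to the diameter. Put $\lambda=|f'|^2$, $\tilde w=(w\circ f)f'^2$ and $X\circ f=f'\tilde X$. Then (3.1) becomes

$$
\int\big(\operatorname{Re}(\tilde w\tilde X_{\bar\xi})+H\operatorname{div}(\lambda\tilde X)\big)=0
$$

for test fields $\tilde X$ that are real on the diameter.

Extend $\lambda,P,H$ evenly, and set $\tilde w(\bar\xi)=\overline{\tilde w(\xi)}$. Testing with $\tilde X(\xi)+\overline{\tilde X(\bar\xi)}$ shows that the identity holds for all test fields in the full disc. That is,

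$$
\tilde w_{\bar\xi}+h_\xi=2\lambda_\xi H,\qquad h=2\lambda\,\mathcal H(P,|\tilde w|/\lambda),\tag{3.2}
$$

where $\lambda$ is positive and Lipschitz. At a corner of $\Omega$ we reflect twice, with $\lambda=1$. At an interior point, (3.2) holds with $f$ a translation.

**Step 3. Sobolev regularity.** Let $\mathcal K$ be the Cauchy transform and $\mathcal B=\partial_\xi\mathcal K$ the Beurling transform. The operator $\mathcal B$ is bounded on $L^q$ for $1<q<\infty$, and its norm tends to $1$ as $q\to2$.

Let $\eta$ be a cutoff. By Weyl's lemma, $\tilde w+\mathcal B(\eta h)-\mathcal K(2\eta\lambda_\xi H)$ is holomorphic where $\eta=1$. Since $h$ is bounded, $\tilde w\in L^q_{\rm loc}$ for all finite $q$. By (2.5), $|\nabla P|^2\le Cr^2\le CW$, so $P\in W^{1,q}_{\rm loc}$ for all finite $q$.

Now $\eta\tilde w=-\mathcal B(\eta h)+\mathcal Kg$, where $g\in L^q$ has compact support. Let $\Delta_a$ denote the difference operator with step $a$. The bounds on $\mathcal H$ give

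$$
\|\Delta_a(\eta\tilde w)\|_q\le\|\mathcal B\|_q\big(\vartheta\|\Delta_a(\eta\tilde w)\|_q+C|a|\big)+C|a|.
$$

Choose $q>2$ with $\vartheta\|\mathcal B\|_q<1$. Then $\tilde w\in W^{1,q}_{\rm loc}$. In particular $\tilde w$ is continuous, hence real on the diameter. It follows that $p=H-\frac12|w|\in W^{1,q}(\Omega)$, that $r$ is bounded, and that $U$ is Lipschitz.

Near a zero of $w$ the function $H$ is constant, so $\tilde w$ is holomorphic by (3.2). A non-isolated zero would force $w\equiv0$, by connectedness. This is impossible, because $U$ takes different values on the two walls of an inlet. ∎

Away from $\mathcal Z$, write locally $w=We^{-2i\theta}$, so that $\boldsymbol\tau=\pm(\cos\theta,\sin\theta)$. The formulas below do not depend on this sign. Put

$$
A=\frac1W\big(\beta\,\boldsymbol\tau\otimes\boldsymbol\tau+\boldsymbol\nu\otimes\boldsymbol\nu\big).
$$

**Lemma 3.4.** *Almost everywhere in $\Omega$,*

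$$
W\partial_\nu\theta=\beta\,\partial_\tau p,\qquad W\partial_\tau\theta=-\partial_\nu p.\tag{3.3}
$$

*Let $\kappa$ be the signed curvature of $\partial\Omega$ away from the corners. Every $\varphi\in H^1(\Omega)$ that vanishes near $\mathcal Z$ satisfies*

$$
\int_\Omega A\nabla p\cdot\nabla\varphi=\int_{\partial\Omega}\kappa\varphi.\tag{3.4}
$$

*Proof.* By (3.1), $w_{\bar z}+2H_z=0$. Equivalently,

$$
(\partial_\tau+i\partial_\nu)W-2iW(\partial_\tau+i\partial_\nu)\theta+(\partial_\tau-i\partial_\nu)(2p+W)=0.
$$

Since $\nabla P$ is parallel to $\boldsymbol\nu$, we have $\partial_\tau W=-(1+\beta)\partial_\tau p$ at every point where $P,p,W$ are differentiable. At a kink of $W(P,\cdot)$, differentiability forces both sides to vanish. Real and imaginary parts now give (3.3), that is, $A\nabla p=-\nabla^\perp\theta$.

Integration by parts gives $\int_\Omega A\nabla p\cdot\nabla\varphi=\int_{\partial\Omega}\varphi\,d\theta$. By Lemma 3.3, $\theta$ is continuous away from $\mathcal Z$. On each wall and lid it differs from the tangent angle by a multiple of $\pi/2$. Hence $d\theta=\kappa\,ds$. ∎

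Let $\hat p=\min\{p,p_c\}$.

**Proposition 3.5.** *There are structural constants $C_0,C$ such that*

$$
p\ge p_c-C_0\mu,\qquad r\le C\sqrt\mu.\tag{3.5}
$$

*On $\{p<p_c\}$, the matrix $A$ is uniformly elliptic and bounded, $r\ge c>0$, and $|\nabla\theta|\le C|\nabla p|$. For every Lipschitz $\eta$,*

$$
\int_\Omega\eta^2|\nabla\hat p|^2\le C\int_\Omega|\nabla\eta|^2+C\int_{\partial\Omega}|\kappa|\eta^2.\tag{3.6}
$$

*Proof.* Let $v=\log\max\{1,(p_c-p)/\mu\}$. On $\{v>0\}$, (2.3) gives $p_c-p\le W\le4(p_c-p)$. So the eigenvalues of $(p_c-p)A$ lie between structural constants there, and $A\nabla p=-(p_c-p)A\nabla v$.

For $l\ge0$ and a cutoff $0\le\eta\le1$, test (3.4) with $\eta^2(v-l)_+$. Bounding the boundary term by the $W^{1,1}$ trace inequality, we get

$$
\int\eta^2|\nabla(v-l)_+|^2\le C\int(\eta^2+|\nabla\eta|^2)(v-l)_+^2+C\big|\{v>l\}\cap\operatorname{supp}\eta\big|.
$$

De Giorgi's iteration on a uniformly Lipschitz domain gives $v(\mathbf x)\le C(1+\|v\|_{L^2(\Omega\cap D_1(\mathbf x))})$. On $\{v>0\}$ we have $v^2\le e^v\le Cr^2/\mu$ by (2.3). Lemma 3.2 therefore bounds $v$, which proves (3.5).

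On $\{p<p_c\}$ we now have $\underline P-p_c\le W\le C\mu$. This gives the second assertion. Testing (3.4) with $\eta^2(p_c-\hat p)$ gives (3.6). ∎

### 3.3. The streamlines

Fix an edge $e$ over $\mathcal C_k$. The set $\{0<U^e<m_k\}$ projects injectively onto a relatively open set $\mathcal S_k\subset\overline\Omega$, and $U^e$ descends to a function $\psi_k$ on it. The sets $\mathcal S_k$ are disjoint and do not meet the walls. Let $\Gamma_t=\{\psi_k=t\}$.

**Proposition 3.6.** *The function $\psi_k$ is $C^1$ and has no critical points. For $0<t<m_k$, the set $\Gamma_t$ is a single arc. Oriented by $\boldsymbol\tau$, it runs from the inlet lid to the outlet lid of $\mathcal C_k$, and it is homotopic to $\mathcal C_k$ through paths joining these lids.*

*Proof.* **Step 1. Local structure.** Within $\mathcal S_k$ we may vary $\psi_k$ freely, also on the lids. After even reflection across a lid, $\psi_k$ solves $\operatorname{div}(\nabla\psi_k/\varrho)=g$ with $g$ bounded. By Section 2.2, the flux is strongly monotone in the gradient and Lipschitz in both position and gradient. Difference quotients give $\psi_k\in W^{2,2}_{\rm loc}$.

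Away from $\mathcal Z$, the sign in $\nabla\psi_k=\pm r(-\sin\theta,\cos\theta)$ is then in $H^1_{\rm loc}$, hence locally constant. Since $r\to0$ at $\mathcal Z$, we get $\psi_k\in C^1$. Regular level curves meet the lids orthogonally.

Near a critical point, $F_\varepsilon=r^2/(2\varrho)$ with $\varrho$ depending only on $\psi_k$. Thus $\Phi(\psi_k)$ is harmonic there, where $\Phi'=\varrho^{-1/2}$. It is nonconstant because $\mathcal Z$ is finite. So at least four level arcs leave an interior critical point, and at least two leave a critical point on a lid.

**Step 2. Global structure.** The set $\{U^e=t\}\subset\widetilde\Omega$ is compact, because $U^e$ is Lipschitz and $\{0<U^e<m_k\}$ has finite area. It is therefore a finite graph. It meets $\partial\widetilde\Omega$ only in the lids $\Sigma',\Sigma''$ joined by $e$, and it meets both. Collapse each of these lids to a point. We claim that the resulting graph has no cycle.

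Let $b$ be the point $t$ of the edge $e$. A cycle would give a Jordan curve made of arcs on which $U=b$ and of at most one segment of each lid. Let $G$ be the disc it bounds. This curve is disjoint from its deck translates, since these involve other points of $\mathcal T$ and other lids. The translates of $G$ have equal area, so they cannot be nested. Hence they are disjoint.

Replace $U$ by $b$ on $G$, and equivariantly on the translates. The new map is admissible. It has smaller energy, because $F_\varepsilon(P,0)=0$ and $\mathcal Z$ is finite. This contradiction proves the claim.

The collapsed graph is thus a forest whose only possible leaves are the two collapsed lids. It is therefore a simple path between them. By Step 1 it contains no critical point. The homotopy statement follows because $\widetilde\Omega$ is simply connected. The orientation is as claimed because $U^e=m_k$ on the walls to the left of $e$. ∎

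### 3.4. Confinement of the cap

In an inlet $E_j$, write $Q_{a,\ell}=E_j\cap\{a<y_1<a+\ell\}$. By interpolation, the wall curvature tends to zero as $y_1\to\infty$. Apply (3.6) with a cutoff that equals $1$ on $Q_{a,\ell}$ and decays over a length $L$. For $L<a$ and $n>a+\ell+L$, we obtain

$$
\int_{Q_{a,\ell}}|\nabla\hat p|^2\le\frac CL+C(\ell+2L)\sup_{y_1\ge a-L}|\kappa_j|,\tag{3.7}
$$

where $\kappa_j$ is the curvature of the walls of $E_j$. For fixed $\ell$, the right side is small if first $L$ and then $a$ is large.

**Lemma 3.7.** *Let $\omega_j=(p_c-p_j)/3$. For all large $n$ and all $\varepsilon$, the inlet $E_j$ has a cross-section in $\Omega$ on which $p\le p_c-\omega_j$.*

*Proof.* By (3.7), for large $a$ and $n$ there is a cross-section $\Sigma$ of $Q_{a,1}$ with $\operatorname{osc}_\Sigma\hat p\le\omega_j$. It suffices to show that $p\le p_j+\omega_j$ somewhere on $\Sigma$.

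Otherwise $r\le R(P,p_j+\omega_j)$ on $\Sigma$. Along a lift of $\Sigma$, the map $U$ traverses an edge over each route starting in $E_j$. Summing over these routes,

$$
|\Sigma|\ge\sum_k\int_0^{m_k}\frac{dt}{R(\mathsf P_k^n(t),p_j+\omega_j)}\ \xrightarrow[n\to\infty]{}\ \int_0^{d_j}\frac{R(P_j,p_j)}{R(P_j,p_j+\omega_j)}\,dy>d_j .
$$

This is impossible for large $a$ and $n$, since the width of the inlet tends to $d_j$. ∎

**Proposition 3.8.** *For each large $n$ and all sufficiently small $\varepsilon$, we have $p<p_c$ on the sets $\{1/n\le\psi_k\le m_k-1/n\}$.*

*Proof.* Here $C_n$ denotes constants that may depend on $n$ but not on $\varepsilon$. Take $\zeta\in C_c^1(0,m_k)$ equal to $1$ on $[\frac1{2n},m_k-\frac1{2n}]$. Put $\eta=\zeta(\psi_k)$, extended by zero, and let

$$
v=-\log(p_c+3\varepsilon-p).
$$

By Proposition 3.6, $\eta$ vanishes near $\mathcal Z$. It also vanishes on the walls, while $\kappa=0$ on the lids. Testing (3.4) with $\eta^2e^v$ gives

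$$
\int\eta^2A\nabla v\cdot\nabla v\le4\int A\nabla\eta\cdot\nabla\eta=4\int_{\mathcal S_k}\zeta'(\psi_k)^2\,\frac{r^2}W\le C_n .
$$

The coefficient $\beta$, which can be of order $1/\varepsilon$, is absent on the right because $\nabla\eta$ is parallel to $\boldsymbol\nu$. The last inequality uses (2.5).

Since $\beta\ge1-M_*^2$ and $W\le C$, we have $A\ge cI$ everywhere. Hence $\int\eta^2|\nabla v|^2\le C_n$. By the coarea formula and (3.5), there are levels

$$
t_1\in\big(\tfrac1{2n},\tfrac1n\big),\qquad t_2\in\big(m_k-\tfrac1n,m_k-\tfrac1{2n}\big)
$$

such that $v$ is absolutely continuous on $\Gamma_{t_i}$ and $\int_{\Gamma_{t_i}}|\nabla v|\le C_n$.

Both arcs are connected and cross the section of Lemma 3.7. Therefore $p_c+3\varepsilon-p\ge\omega_je^{-C_n}$ on both. For small $\varepsilon$, the maximum $l$ of $p$ on the two arcs is less than $p_c$. Finally, test (3.4) with the function equal to $(p-l)_+$ on $\{t_1<\psi_k<t_2\}$ and zero elsewhere. This gives $p\le l$ on that set. ∎

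From now on $\varepsilon=\varepsilon_n\to0$ is chosen so that Proposition 3.8 holds.

On discs in $\Omega\cap\{p<p_c\}$, the pressure solves a uniformly elliptic equation in divergence form. Meyers' estimate [20] bounds $\nabla p$, and hence $\nabla\theta$, in $L^{q_0}$ on smaller discs, with $q_0>2$ independent of $n$. Together with (3.5), this gives the following fact.

**(L)** Fix $t\in(0,m_k)$. For large $n$, each point of $\Gamma_t$ at distance at least $1$ from the lids is the center of a square of side $c(t)$ in $\mathcal S_k$. In this square $r\ge c$, the functions $p$ and $\boldsymbol\tau$ are uniformly Hölder continuous, and $\Gamma_t$ is a single graph of slope at most $\frac12$.

### 3.5. Compactness

The next two lemmas prevent concentration of momentum at the edges of the streams and escape of streamlines to infinity.

**Lemma 3.9.** *Let $D=D_1(\mathbf x)$, where $D_2(\mathbf x)$ does not meet the lids. For Borel sets $I\subset(0,m_k)$ and for $1/n\le t\le m_k-1/n$,*

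$$
\int_{D\cap\{\psi_k\in I\}}W\le C|I|,\qquad \operatorname{length}(\Gamma_t\cap D)\le C.\tag{3.8}
$$

*Proof.* Let $f=\sigma(\overline P,p)$. In $\mathcal S_k$, (3.3) gives $\operatorname{div}\boldsymbol\nu=-\partial_\tau\theta=\partial_\nu p/W$. Hence

$$
\operatorname{div}(f\boldsymbol\nu)=f\,\partial_\nu p\,\Big(\frac1{W(P,p)}-\frac1{W(\overline P,p)}\Big).
$$

This vanishes where $P=\overline P$. Elsewhere $p<p_c$, by Proposition 3.8 and the choice of $\mathsf P_k^n$. Thus $|\operatorname{div}(f\boldsymbol\nu)|\le C|\nabla\hat p|$. For the same reason $\sigma(P,p)\le f$, since $\sigma$ increases with $P$ when $p\le p_c$.

Let $\eta\ge0$ be a cutoff in $D_2(\mathbf x)$ equal to $1$ on $D$, and put $g(t)=\int_{\Gamma_t}\eta f$. The divergence theorem between two level arcs and (3.6) give $\operatorname{osc}g\le C$. Also $\int_0^{m_k}g=\int_{\mathcal S_k}\eta fr\le C$. Hence $g\le C$.

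The first estimate follows from the coarea formula and $W=\sigma r$. The second holds because $f\ge c$ where $p<p_c$. ∎

**Lemma 3.10.** *For each $t\in(0,m_k)$ there is $L(t)$ such that the following holds for large $n$. Suppose an arc of $\Gamma_t$ in an end has both endpoints on $\{y_1=a\}$, $a>0$, and otherwise lies in $\{y_1>a\}$. Then it lies in $\{y_1<a+L(t)\}$.*

*Proof.* The arc and the segment between its endpoints bound a disc $G$ in the end. On a lift of the arc, $U$ equals a constant $b$. In $G$, apply Lemma 2.2 with $V_0\equiv b$ and $\chi=(a+1-y_1)_+$. The new map agrees with $U$ on $\partial G$. It has bounded gradient by (3.5), and it is constant for $y_1\ge a+1$. By minimality, $\int_Gr^2\le C$.

At each point of the arc with $a+1<y_1<n$, the arc divides the square in (L) into two parts, one of which lies in $G$. That part contributes at least $c(t)>0$ to $\int_Gr^2$. This bounds the extent of the arc in the $y_1$ direction. ∎

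We now attach the index $n$ to the approximate solutions and pass to subsequences.

**The streams.** The functions $\exp(2\pi i\psi_k^n/m_k)$, extended by $1$ outside $\mathcal S_k^n$, are uniformly Lipschitz. They converge locally uniformly on $\overline{\mathcal N}$. Let $\mathcal S_k$ be the set where the limit differs from $1$, and write the limit there as $\exp(2\pi i\psi_k/m_k)$ with $0<\psi_k<m_k$. The $\mathcal S_k$ are disjoint open subsets of $\mathcal N$.

By (3.6), $\hat p_n\to p$ weakly in $H^1_{\rm loc}(\overline{\mathcal N})$ and almost everywhere. Also $|p_n-\hat p_n|\le2\varepsilon_n$, and $p_c-C_0\mu\le p\le p_c$.

**Conditions (a) and (c).** On a compact set $\mathcal O\subset\mathcal S_k$, the functions $\psi_k^n,p_n,\boldsymbol\tau_n$ converge uniformly. By (3.8), $|\mathcal O\cap\{\psi_k^n\in I\}|\le C|I|$, and this bound passes to $\psi_k$. Approximating $\mathsf P_k$ in $L^1$ by continuous functions, we deduce that $\mathsf P_k^n(\psi_k^n)\to\mathsf P_k(\psi_k)$ in $L^1(\mathcal O)$. Hence $r_n$ and $W_n$ converge in $L^1(\mathcal O)$, and $\nabla\psi_k=R(\mathsf P_k(\psi_k),p)\boldsymbol\tau^\perp$.

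Now let $\mathcal O$ be a compact subset of $\overline{\mathcal N}\setminus\bigcup\mathcal S_k$, and let $\delta>0$. For large $n$, the function $\psi_k^n$ is within $\delta$ of $\{0,m_k\}$ on $\mathcal O\cap\mathcal S_k^n$. Outside $\bigcup\mathcal S_k^n$ we have $W_n=0$ a.e. Thus (3.8) gives $\int_{\mathcal O}W_n\le C\delta$, so $W_n\to0$ in $L^1(\mathcal O)$.

Since $W_n\ge\underline P-p_c$ wherever $p_n\le p_c$, it follows that $p=p_c$ a.e. on $\mathcal O$. This proves (a). Bounded convergence in (2.4) proves (c).

**Condition (b).** By (L), the set $\{\psi_k=t\}$ is a closed one-dimensional $C^1$ submanifold tangent to $\boldsymbol\tau$. Each of its points is a limit of points of $\Gamma_t^n$. Parametrize $\Gamma^n_t$ by arclength as $\mathbf c_n(s)$, with $\mathbf c_n(0)\notin\bigcup E_j$. A subsequence converges in $C^1_{\rm loc}$ to a curve $\mathbf c:\mathbb R\to\{\psi_k=t\}$.

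Fix $a>0$. By the length bound in (3.8), $\mathbf c_n$ reaches depth $a+L(t)$ in some end at a time $0<s\le s(a)$, with $s(a)$ independent of $n$. By Lemma 3.10 it never returns to depth $a$. This end must therefore be the outlet of $\mathcal C_k$. Likewise, for $s\le-s(a)$ the curve stays beyond depth $a$ in the inlet.

Consequently $\mathbf c$ is proper and covers all of $\{\psi_k=t\}$. For large $n$, the curves $\mathbf c$ and $\mathbf c_n$ are uniformly close on $[-s(a),s(a)]$, and their tails lie in the same simply connected ends. Proposition 3.6 now gives (b).

### 3.6. Upstream asymptotic behavior

It remains to prove (d). Fix an inlet $E_j$ and one of its lifts. Its cross-sections are mapped by $U_0$ onto a segment of $\mathcal T$. Parametrize this segment by the upstream height, as $\iota:[0,d_j]\to\mathcal T$, so that $|\iota'|=R(P_j,p_j)$.

Let $\iota(Y^n)$ be the nearest-point projection of $U^n$ onto the segment. The functions $Y^n$ are uniformly Lipschitz. They converge to a function $Y$ on $E_j$ that equals $0$ and $d_j$ on the two walls. Where $Y\in I_k$, the point lies in $\mathcal S_k$ and $Y$ is the upstream height corresponding to $\psi_k$. There

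$$
|\nabla Y|=\frac{R(P,p)}{R(P,p_j)}.\tag{3.9}
$$

Almost everywhere else, $\nabla Y=0$. Below, $r=R(P,p)$ in the streams and $r=0$ outside them.

**Step 1. Convergence of the pressure.** Apply Lemma 2.2 with

$$
V_0=\iota\Big(d_j\frac{y_2-h_j^-}{h_j^+-h_j^-}\Big),
$$

with $\chi=1$ outside $Q=Q_{a,\ell}$, and with $\chi=0$ on $Q_{a+1,\ell-2}$. The maps $U^n$ and $V_0$ are uniformly Lipschitz and agree on the walls. So the two transition layers cost at most a constant independent of $a,\ell,n$. Letting $n\to\infty$, and then $a\to\infty$ with $\ell$ fixed, we obtain

$$
\int_QF_0(P,r)\le\ell\int_0^{d_j}\big(W(P_j,p_j)+p_j-p_c\big)dy+C+o(1).
$$

Every level set of $Y$ meets every cross-section. Thus (3.9) and the coarea formula give

$$
\int_Q\sigma(P,p_j)\,r\ge\int_QW(P_j(Y),p_j)|\nabla Y|\ge\ell\int_0^{d_j}W(P_j,p_j)\,dy.
$$

Since $|Q|\to\ell d_j$, subtraction yields

$$
\int_Q\big(F_0(P,r)-\sigma(P,p_j)r-p_j+p_c\big)\le C+o(1).
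$$

The integrand is at least $c|p-p_j|^2$. Outside the streams it equals $p_c-p_j$. In the streams, the function $p'\mapsto\sigma(P,p')r+p'$ has its maximum at $p$, and its second derivative $-\beta r/(RW)$ is at most $-c$ between $p$ and $p_j$.

By (3.7), $\int_Q|\nabla p|^2\to0$ as $a\to\infty$. Poincaré's inequality on $Q$ therefore gives

$$
\limsup_{a\to\infty}\int_{Q_{a,1}}|p-p_j|^2\le C/\ell.
$$

As $\ell$ is arbitrary, $p-p_j\to0$ in $L^2(Q_{a,1})$.

**Step 2. Convergence of the flow.** By (3.9), $|\nabla Y|\le1+C|p-p_j|$. Also $\int_{Q_{a,1}}\partial_{y_2}Y=d_j$. Hence

$$
\int_{Q_{a,1}}|\nabla Y-(0,1)|^2=\int_{Q_{a,1}}|\nabla Y|^2-2d_j+|Q_{a,1}|\to0.
$$

It follows that $Y-y_2\to0$ uniformly, and that the part of $Q_{a,1}$ where $Y\notin\bigcup I_k$ has measure tending to zero. Moreover, $\boldsymbol\tau\to(-1,0)$ in measure.

By (3.8), $|Q_{a,1}\cap\{Y\in I\}|\le C|I|$ for Borel sets $I\subset I_k$. Approximation by continuous functions then shows that $g(Y)-g(y_2)\to0$ in measure for every bounded Borel function $g$. Applying this to the upstream values of $P$ and $\rho_0$ proves (d). The proof of Theorem 3.1 is complete. ∎

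## 4. Return to the physical variables

*Proof of Theorems 1.2 and 1.3.* For a gas take $M_*=\frac12$. If $M_{\rm in}\le\frac12$, then $\mu\le C_\gamma M_{\rm in}^2p_c$. Theorem 3.1 gives, in the streams,

$$
1-\frac pP\le\frac{(C_0+1)\mu}{p_c}\le CM_{\rm in}^2 .
$$

By (3.5), the same bound holds for the approximate solutions. So there is a structural $M_0$ such that, for $M_{\rm in}\le M_0$, the ratio $p/P$ stays above $s_*$ by a fixed amount. The subsonic cutoff is then inactive, and $M\le CM_{\rm in}\le\frac12$. In the incompressible case there is no cutoff.

In both cases, the flow defined in (d) is a physical state with the upstream values of $(P,\rho_0)$. Let $Y_k$ be the upstream height corresponding to $\psi_k$. Conditions 2–4 of Problem 1.1 follow from (a), (b), (d) and $\sigma^2\ge2(\underline P-p_c)$. The momentum equation is (2.4).

For bounded Borel $g$ and $\varphi\in C_c^1(\overline{\mathcal N})$, the coarea formula gives

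$$
\int_{\mathcal S_k}g(\psi_k)R\,\boldsymbol\tau\cdot\nabla\varphi=\int_0^{m_k}g(t)\int_{\{\psi_k=t\}}\partial_\tau\varphi\,ds\,dt=0,
$$

because each level set is a proper curve without endpoints. In the streams, $\rho\mathbf u=\rho_0^{1/2}R\boldsymbol\tau$. Furthermore, $B=\frac{\gamma P}{(\gamma-1)\rho_0}$ for a gas, and $\mathbf u=\rho_0^{-1/2}R\boldsymbol\tau$ in the incompressible case. The remaining equations and the slip condition follow. ∎

*Proof of Corollary 1.5.* Filling in the obstacles gives a simply connected domain whose ends are cyclically ordered. Among the ends with flux still unassigned, choose an adjacent inlet and outlet. Join them by a route carrying the smaller of their two remaining fluxes. This route does not separate the remaining ends, and it exhausts at least one end.

Repeating the step gives finitely many disjoint routes, which an isotopy moves off the obstacles. Choose the intervals $I_k$ to carry the assigned mass fluxes. Only finitely many patterns of routes can arise, so $M_0$ can be chosen to depend only on $\mathcal N$ and $\gamma$. ∎

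## 5. Regularity of the solutions

We prove Theorem 1.4. The first two steps give estimates for the approximate solutions that are uniform in $n$.

**Step 1. Hölder continuity of the pressure.** We claim that for almost every radius, a disc $D\Subset\Omega$ with a given center satisfies

$$
\operatorname{osc}_D\hat p\le C\int_{\partial D}|\nabla\hat p|.\tag{5.1}
$$

Test (3.4) with $(l-p)_+\mathbf 1_D$, where $l=\min_{\partial D}\hat p$. This shows that $\hat p$ attains its minimum on $\partial D$. It also attains its maximum there in two cases: if $\hat p=p_c$ somewhere on $\partial D$, or if $\overline D\cap\mathcal Z=\varnothing$. In these cases (5.1) follows.

In the remaining case, $p<p_c$ on $\partial D$ and $w$ has a zero in $D$. Since $w$ is holomorphic near its zeros, its winding number along $\partial D$ is positive. Hence

$$
\pi\le\int_{\partial D}|\nabla\theta|\le C\int_{\partial D}|\nabla\hat p|,
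$$

and (5.1) holds because $\hat p$ is bounded.

Let $\mathcal E(s)=\int_{D_s}|\nabla\hat p|^2$, with $D_{4s}\Subset\Omega$. Test (3.4) with $\eta^2(l-p)_+$, where $l=\max_{D_{2s}}\hat p$ and $\eta$ is a cutoff in $D_{2s}$. Then average (5.1) over radii in $(2s,4s)$. This gives

$$
\mathcal E(s)\le C\big(\operatorname{osc}_{D_{2s}}\hat p\big)^2\le C\big(\mathcal E(4s)-\mathcal E(s)\big).
$$

By iteration and (3.6), there is $\alpha_0\in(0,1)$ such that, on compact subsets of $\mathcal N$,

$$
\int_{D_s}|\nabla\hat p|^2\le Cs^{2\alpha_0}.\tag{5.2}
$$

By Morrey's lemma, $p_n\to p$ locally uniformly and $p\in C^{0,\alpha_0}_{\rm loc}(\mathcal N)$.

The limiting stream $\mathcal S_k$ is connected, since $\psi_k$ is an open map onto an interval with connected level sets. Harnack's inequality for $p_c-p_n$ shows that either $p<p_c$ or $p\equiv p_c$ in $\mathcal S_k$. Section 3.6 excludes the second alternative. This proves assertion 1.

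**Step 2. Smoothness of streamlines and interfaces.** Let $p(\mathbf x_0)<p_c$. Then $p_n<p_c$ on a fixed disc about $\mathbf x_0$ for large $n$. We drop the index $n$. After rotating and shrinking the disc, we may assume $|\theta|\le\pi/4$ on it.

By (2.2) and (3.3), the field $R(P,p)(\cos\theta,\sin\theta)$ is divergence free. Let $t$ be its stream function. Then $(x_1,t)$ are uniformly bi-Lipschitz local coordinates. The map $U$ depends only on $t$, has unit speed, and is monotone inside each edge. Since $\mathsf P^n$ is constant near the vertices, $P$ is a smooth function of $t$.

In these coordinates, (3.3) is the following system for $V=(\theta,p)$:

$$
\partial_tV=\mathbf B(t,V)\partial_1V,\qquad \mathbf B=\frac1R\begin{pmatrix}\sin\theta&\beta W^{-1}\cos\theta\\-W\cos\theta&\sin\theta\end{pmatrix}.
$$

The system is elliptic, so $V$ is smooth for each $n$. The matrix $\mathbf B$ and all its $V$-derivatives are bounded independently of $n$.

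Suppose that $Z$ has compact support and $\partial_tZ=\mathbf B\partial_1Z+g$. Then

$$
\partial_tZ_1\partial_1Z_2-\partial_tZ_2\partial_1Z_1\ge c|\partial_1Z|^2-C|g|^2.
$$

The left side has integral zero. Hence

$$
\|\nabla Z\|_2\le C\|g\|_2.\tag{5.3}
$$

Put $V^{(l)}=\partial_1^lV$, and apply (5.3) to $Z=\eta V^{(l)}$. For $l=1$, the only term of $g$ not already bounded in $L^2$ is $O(\eta|V^{(1)}|^2)$. The embedding $W^{1,1}\subset L^2$ gives

$$
\big\|\eta|V^{(1)}|^2\big\|_2\le C\|V^{(1)}\|_{L^2(\operatorname{supp}\eta)}\|\nabla Z\|_2+C.
$$

By (5.2), the first term on the right can be absorbed if $\eta$ has small support.

For $l\ge2$, assume that the lower derivatives are bounded in $H^1_{\rm loc}$, hence in $L^q_{\rm loc}$ for all finite $q$. The only new term is $O(|V^{(1)}||Z|)$. Its $L^2$ norm is at most $C\|Z\|_4\le C\|Z\|_2^{1/2}\|\nabla Z\|_2^{1/2}$, which can also be absorbed. Thus every $V^{(l)}$ is uniformly bounded in $H^1_{\rm loc}$.

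By the trace theorem, $\theta$ is bounded in every $C^l$ norm along each line $t=\text{const}$. The corresponding curves have slope $\tan\theta$, so their limits are smooth.

Finally, the values of $t$ at which $U$ is a vertex are at least $\min_km_k$ apart. So, in a small neighborhood of $\mathbf x_0$, the complement of the limiting streams is empty or is one of these curves. This proves assertion 2.

**Step 3. The boundaries of the streams.** We work with the limit flow on a compact subset of $\mathcal N$. Let $\delta=\min\{\psi_k,m_k-\psi_k\}$. For $\mathbf x\in\mathcal S_k$, a disc of radius comparable to $\delta(\mathbf x)$ about $\mathbf x$ lies in $\mathcal S_k$. By (5.2), the bound $|\nabla\theta|\le C|\nabla p|$ and Morrey's lemma,

$$
|\boldsymbol\nu(\mathbf x')-\boldsymbol\nu(\mathbf x)|\le C|\mathbf x'-\mathbf x|^{\alpha_0}\quad\text{if }|\mathbf x'-\mathbf x|\le c\,\delta(\mathbf x).\tag{5.4}
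$$

Assume $\psi_k(\mathbf x)\le m_k/2$; the other case is symmetric. Put $\mathbf x_s=\mathbf x+s\boldsymbol\nu(\mathbf x)$. As long as $s$ is small and $\boldsymbol\nu\cdot\boldsymbol\nu(\mathbf x)>\frac12$ along this segment, $\psi_k$ increases at a fixed positive rate. In particular $\delta(\mathbf x_s)\ge cs$. Summing (5.4) over a geometric sequence of points gives

$$
|\boldsymbol\nu(\mathbf x_s)-\boldsymbol\nu(\mathbf x)|\le Cs^{\alpha_0}.
$$

By continuity, these statements hold for all $s$ up to a fixed $s_0>0$.

Consider a streamline arc of length $s\le s_0$. Its image under $\mathbf x\mapsto\mathbf x_s$ is connected, has diameter at most $3s$, and lies in $\{\delta\ge cs\}$. A bounded number of applications of (5.4) bounds the oscillation of $\boldsymbol\nu$ on the image by $Cs^{\alpha_0}$. The same bound follows on the arc itself. Thus the streamlines are locally $C^{1,\alpha_0}$ uniformly in $t\in(0,m_k)$. By (3.8), their local lengths are also uniformly bounded.

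The segments $\mathbf x_s$ show that every point of $\partial\mathcal S_k$ in the compact set is within $Ct$ of $\{\psi_k=t\}\cup\{\psi_k=m_k-t\}$, for all small $t$. Locally, cover these two curves by a bounded number of their arcs of fixed length, and let $t\to0$. By the Arzelà–Ascoli theorem, a subsequence converges to finitely many $C^{1,\alpha_0}$ arcs. These arcs lie in $\partial\mathcal S_k$ and cover it locally. This proves assertion 3. ∎
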